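\documentclass[envcountsame,orivec]{llncs}
\usepackage{amsmath,amssymb,proof,fullpage}

\newcommand{\oimp}{\supset}
\newcommand{\Seq}[2]{#1\longrightarrow #2}
\newcommand{\defeq}{\stackrel{\scriptscriptstyle\triangle}{=}}
\newcommand{\mueq}{\stackrel{\mu}{=}}
\newcommand{\nueq}{\stackrel{\nu}{=}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rL}{\mathcal{L}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\defL}{\mathit{def}\mathcal{L}}
\newcommand{\defR}{\mathit{def}\mathcal{R}}
\newcommand{\cf}{\vdash_0}
\newcommand{\calls}{\mathit{calls}}
\newcommand{\lvl}{\mathit{lvl}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{Cut Elimination for a Logic with Generic Judgments\\
and Unstratified Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
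\institute{}
\maketitle

\begin{abstract}
Cut elimination is known for Tiu's logic $LG^\omega$, and for its extension
$\G$ with co-induction and nominal abstraction, provided that definitions are
stratified. This excludes logical relations. Ground stratification admits
them, but has so far yielded only consistency and partial cut elimination. We
show that full cut elimination is false for ground stratified definitions,
even over first-order terms and without induction. We then prove it, with all
the rules of $\G$, for a class of \emph{order-consistent} definitions. The
class contains the stratified definitions, the finite definitions without an
odd cycle of negations, and every ground stratified definition whose bodies
are prefixed with a guard on the arguments. It follows that $\G$ with
unguarded ground stratified definitions is consistent.
\end{abstract}

\section{Introduction}

Logics of definitions serve to reason about deductive systems whose syntax has
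binders. They add to first-order intuitionistic logic over simply typed
$\lambda$-terms a quantifier $\nabla$ for fresh names, and rules that unfold
an atom into the body of its definition. Since $p\defeq\neg p$ is
contradictory, the definitions must be restricted. The usual restriction is
\emph{stratification}: predicates have levels, a body mentions no predicate
above its head, and only lower predicates occur to the left of an implication.
Under this restriction Tiu~\cite{tiu08} proved cut elimination for
$LG^\omega$, which has induction on natural numbers. Gacek, Miller and
Nadathur~\cite{gmn11} extended the theorem to $\G$, the logic of the Abella
prover, which has general induction, co-induction and nominal abstraction.

Stratification rules out Tait's reducibility predicate,
\begin{equation}\label{eq:red}
red~\iota~m\defeq sn~m,\qquad
red~(arr~b~c)~m\defeq\forall n.\,red~b~n\oimp red~c~(app~m~n).
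\end{equation}
Gacek~\cite[Section~9.1]{gacek09} raised the problem of cut elimination when
levels may depend on arguments. Tiu~\cite{tiu12} introduced \emph{ground
stratification}, in which levels are given to ground atoms. He proved
consistency and a partial cut-elimination result for the resulting logic LD,
by passing to an infinitary calculus of ground sequents. Guermond and
Nadathur~\cite{gn25,gn26} added inductive definitions, and they report
in~\cite{gn25} that a cut-elimination proof for the logic itself remains
elusive. Guermond~\cite{g26} proved consistency in the presence of $\nabla$,
leaving co-induction and nominal abstraction open.

We show that cut elimination is in fact false for LD and these extensions of
it. It fails over first-order terms with no induction at all
(Theorem~\ref{thm:fail}), and with induction it fails for plain structural
recursion (Proposition~\ref{prop:struct}). The reason is that such definitions
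let one prove, using cut, that terms are well-founded.

The remedy is to make the definition state this assumption. If the body of
$red~a~m$ begins with a \emph{guard} $ty~a$, where $ty$ is the inductive
predicate recognizing object-level types, then cut is admissible for all
sequents. This is an instance of our main result, Theorem~\ref{thm:main}: cut
is admissible, with all the rules of $\G$, for every \emph{order-consistent}
definition. The theorem covers stratified definitions, positive (co-)inductive
definitions that are not strictly positive, step-indexed relations, and the
guarded form of every ground stratified definition. It determines exactly
which finite dependency graphs of predicates guarantee cut elimination
(Corollary~\ref{cor:graph}). It also gives the consistency of $\G$ with ground
stratification (Corollary~\ref{cor:ground}).

\paragraph{Relation to earlier work}
Baelde and Nadathur~\cite{bn12} prove strong normalization for natural
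deduction with monotone fixed points and recursive definitions given by
rewriting. Their system has no $\nabla$ and no case analysis on recursively
defined atoms, and its equality rule contains a form of cut. Tiu and
Momigliano~\cite{tm12} dispense with stratification, without $\nabla$, by
restricting unfolding. Van den Eede and Denecker~\cite{vd26} refute cut
elimination for a different, classical calculus, in which arbitrary
non-monotone definitions occur as formulas. As in~\cite{gn26,vd26}, our
induction rule treats positive and negative occurrences differently.

Our proof is semantic. It establishes admissibility of cut, and not
termination of a reduction procedure as in~\cite{tiu08}. It combines sheaf
forcing~\cite{mm92} with the method of Okada~\cite{okada02}, which has been
applied to fixed points in linear logic in~\cite{djs22,sgs26}.
Order-consistency is adapted from logic programming~\cite{sato90,fages94}.
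That induction can simulate cut is known from higher-order logic~\cite{bbk09}.
The counterexamples use the paradox of Visser and
Yablo~\cite{visser89,yablo93}. The one without induction was suggested by
Pudl\'ak's form of the second incompleteness theorem~\cite{pudlak85}.

\paragraph{Outline of the paper}
Section~\ref{sec:logic} defines the logic and order-consistency, and
Section~\ref{sec:drv} collects the syntactic lemmas. Section~\ref{sec:force}
builds a forcing relation from cut-free derivability. Section~\ref{sec:model}
solves order-consistent definitions in this semantics, and
Section~\ref{sec:cut} deduces cut elimination. Section~\ref{sec:ground} treats
ground stratification.

\section{A logic with guarded definitions}
\label{sec:logic}

Terms are simply typed $\lambda$-terms modulo $\alpha\beta\eta$. They are
built from variables, ordinary constants and \emph{names} (nominal constants),
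with infinitely many names in each nominal type. The type $o$ of formulas does
not occur in the types of terms. A term is \emph{ground} if it has no free
variables; it may contain names. Formulas are built from atoms with
$\bot,\top,\land,\lor,\oimp,\forall,\exists$ and, at nominal types, $\nabla$.
We write $\neg B$ for $B\oimp\bot$, and $supp(B)$ for the set of names in $B$.
The \emph{size} of a formula is its number of logical constants, which
substitution does not change.

A sequent has the form $\Seq{\Sigma;\Gamma}{C}$, where the signature $\Sigma$
is a finite set of variables containing the free variables of the finite set
$\Gamma$ and of $C$. As in~\cite{tiu08,gmn11}, the scope of a name is a single
formula. We therefore identify each formula of a sequent with its images under
permutations of names. A substitution $\theta:\Sigma\to\Sigma'$ maps the
variables of $\Sigma$ to terms over $\Sigma'$, possibly containing names, and
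is also taken up to permutation. In an \emph{instance} $B\theta$ and in a
composition $\theta\rho$, the names of the two factors are first renamed
apart. Choosing disjoint names shows that $B(\theta\rho)=(B\theta)\rho$. The
notation $B[t/x]$ means ordinary replacement, without renaming of names.

\begin{definition}
Some predicate symbols are \emph{constraint symbols}, and their atoms are
\emph{constraints}. We are given a set of \emph{valid} constraints that is
closed under permutations and instances.
\end{definition}

Equality is a constraint symbol, with the equations $t=t$ valid. Nominal
abstraction~\cite{gmn11} is another: $s\unrhd t$ is valid if
$s=\lambda c_1\ldots\lambda c_n.t$ for some distinct names $c_i$.

\begin{definition}
A \emph{definition} $\D$ gives every other predicate $p$ one clause, which is
plain ($p\,\vec x\defeq F_p$), inductive ($p\,\vec x\mueq F_p$) or
co-inductive ($p\,\vec x\nueq F_p$). The body $F_p$ has no names and no free
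variables besides $\vec x$. In a (co-)inductive clause, some positive
occurrences of $p$ are \emph{marked}, and written $\hat p$. We write
$F_p(S,\vec t)$ for $F_p$ with $S$ in place of $\hat p$ and $\vec t$ in place
of $\vec x$.
\end{definition}

An occurrence is positive if it lies to the left of an even number of
implications, and negative otherwise. Unmarked occurrences of predicates, $p$
included, are so far unrestricted. An undefined predicate is given the clause
$p\,\vec x\defeq p\,\vec x$.

\begin{figure}[t]
{\small
$$
\infer[id]{\Seq{\Gamma,B}{B}}{}
\qquad
\infer[cut]{\Seq{\Gamma}{C}}{\Seq{\Gamma}{B} & \Seq{\Gamma,B}{C}}
\qquad
\infer[\nabla\rL]{\Seq{\Gamma,\nabla x.B}{C}}{\Seq{\Gamma,B[a/x]}{C}}
\qquad
\infer[\nabla\rR]{\Seq{\Gamma}{\nabla x.B}}{\Seq{\Gamma}{B[a/x]}}
$$
$$
\infer[\forall\rL]{\Seq{\Gamma,\forall x.B}{C}}{\Seq{\Gamma,B[t/x]}{C}}
\qquad
\infer[\forall\rR]{\Seq{\Sigma;\Gamma}{\forall x.B}}
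  {\Seq{\Sigma,h;\Gamma}{B[h\,\vec c/x]}}
$$
$$
\infer[\exists\rL]{\Seq{\Sigma;\Gamma,\exists x.B}{C}}
  {\Seq{\Sigma,h;\Gamma,B[h\,\vec c/x]}{C}}
\qquad
\infer[\exists\rR]{\Seq{\Gamma}{\exists x.B}}{\Seq{\Gamma}{B[t/x]}}
$$
$$
\infer[K\rL]{\Seq{\Sigma;\Gamma,K}{C}}
  {\{\Seq{\Sigma';\Gamma\theta}{C\theta}\mid
    \theta:\Sigma\to\Sigma',\ K\theta\hbox{ valid}\}}
\qquad
\infer[K\rR,\ K\hbox{ valid}]{\Seq{\Gamma}{K}}{}
$$
$$
\infer[\defL]{\Seq{\Gamma,p\,\vec t}{C}}{\Seq{\Gamma,F_p(p,\vec t)}{C}}
\qquad
\infer[\defR]{\Seq{\Gamma}{p\,\vec t}}{\Seq{\Gamma}{F_p(p,\vec t)}}
$$
$$
\infer[I\rL]{\Seq{\Gamma,p\,\vec t}{C}}
  {\Seq{\vec x;F_p(S,\vec x)}{S\,\vec x} & \Seq{\Gamma,S\,\vec t}{C}}
\qquad
\infer[CI\rR]{\Seq{\Gamma}{p\,\vec t}}
  {\Seq{\vec x;S\,\vec x}{F_p(S,\vec x)} & \Seq{\Gamma}{S\,\vec t}}
$$}
\caption{Rules of $LG(\D)$. An omitted signature is $\Sigma$. Here $t$ is a
term over $\Sigma$, $h\notin\Sigma$, $\{\vec c\}=supp(B)$, $a\notin supp(B)$,
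and $K$ is a constraint. The predicate $p$ is inductive in $I\rL$ and
co-inductive in $CI\rR$. The \emph{invariant} $S$ has no names and no free
variables.}
\label{fig:rules}
\end{figure}

The logic $LG(\D)$ has the rules of Figure~\ref{fig:rules} and the usual
intuitionistic rules for $\bot,\top,\land,\lor,\oimp$ with shared contexts.
The principal formula of a left rule may also belong to $\Gamma$, so
contraction is built in. Derivations are well-founded trees. Up to
presentation, $\G$ is the case of a stratified $\D$ with nominal abstraction
as the constraint. For $LG^\omega$ one keeps only equality, plain clauses and
the inductive clause
$nat\,x\mueq x=z\lor\exists y.\,x=s\,y\land\widehat{nat}\,y$.

In Corollary~\ref{cor:ground} we shall add an infinitary rule $\omega$. It
infers $\Seq{\Sigma;\Gamma}{C}$ from the sequents
$\Seq{\Sigma';\Gamma\theta}{C\theta}$ for all $\theta:\Sigma\to\Sigma'$ with
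ground values. Sections~\ref{sec:drv}--\ref{sec:cut} hold with or without it.

\begin{definition}
We single out a well-ordered, possibly empty, set of inductive predicates,
called \emph{Horn predicates}. A \emph{guard} is a formula built from
constraints, Horn atoms, $\top$ and $\bot$ with $\land,\lor,\exists,\nabla$.
The body of a Horn predicate $g$ must be a guard in which every occurrence of
$g$ is marked and all other Horn predicates precede $g$.

The \emph{true} guards form the least set such that: $\top$ and valid
constraints are true; a conjunction is true if both conjuncts are; a
disjunction is true if one disjunct is; $\exists x.G$ is true if some $G[t/x]$
is; $\nabla x.G$ is true if $G[a/x]$ is, for $a\notin supp(G)$; and
$g\,\vec t$ is true if $F_g(g,\vec t)$ is.
\end{definition}

By induction on this definition, instances of true guards are true. For
example, $nat\,t$ is true just when $t$ is a numeral. Atoms that are neither
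constraints nor Horn atoms are called \emph{proper}. For a set $D$ of
\emph{signed atoms} $(A,\epsilon)$, with $A$ proper and $\epsilon\in\{+,-\}$,
let $-D$ be the set with the signs reversed.

\begin{definition}
The set $\calls(B)$ of signed atoms is defined by recursion on size, using the
first clause that applies.
\begin{enumerate}
\item For a guard $G$, $\calls(G)=\emptyset$. For a proper atom $A$,
$\calls(A)$ consists of all $(A\theta,+)$.
\item For a guard $G$, $\calls(G\land C)=\calls(G\oimp C)=
\bigcup\{\calls(C\theta)\mid G\theta\hbox{ is true}\}$.
\item $\calls(B\land C)=\calls(B\lor C)=\calls(B)\cup\calls(C)$, and
$\calls(B\oimp C)=-\calls(B)\cup\calls(C)$.
\item $\calls(\forall x.B)=\calls(\exists x.B)=\bigcup_t\calls(B[t/x])$, with
$t$ ranging over all terms, ground or not.
\item $\calls(\nabla x.B)=\calls(B[a/x])$, where $a\notin supp(B)$.
\end{enumerate}
The \emph{dependency graph} has the proper atoms as vertices. It has a
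positive edge from each atom to each of its instances, and an edge of sign
$\epsilon$ from $p\,\vec t$ to $A$ if
$(A,\epsilon)\in\calls(F_p(p,\vec t))$. The sign of a path is the product of
the signs of its edges. We call $\D$ \emph{order-consistent} if there is no
infinite sequence $A_0,A_1,\ldots$, repetitions allowed, with paths of both
signs from each $A_i$ to $A_{i+1}$.
\end{definition}

The coarser \emph{predicate graph} has a positive (negative) edge from $p$ to
$p'$ when $p'$ has a positive (negative) occurrence in $F_p$. A cycle is
\emph{odd} if its sign is negative.

\begin{proposition}\label{prop:suff}
Each of the following implies that $\D$ is order-consistent.
\begin{enumerate}
\item No path in the dependency graph has infinitely many negative edges. This
holds if proper atoms have ordinal levels that never increase along edges and
decrease along negative edges.
\item The predicate graph is finite and has no odd cycle.
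\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $A_0,A_1,\ldots$ violates order-consistency. Concatenating the
negative paths contradicts (1). In case (2), some $A_i$ and $A_j$ with $i<j$
have the same predicate. A negative path between them projects to a negative
closed walk in the predicate graph, which contains an odd cycle. \qed
\end{proof}

Stratified definitions satisfy (1), with no Horn predicates singled out. Next
let $ty$ be the Horn predicate true of the ground terms built from $\iota$ and
$arr$, and let $sn$ have a stratified definition not involving $red$. The
guarded form of~(\ref{eq:red}) is
$$
red~a~m\defeq ty~a\land\bigl((a=\iota\land sn~m)\lor
\exists b\,\exists c.\,(a=arr~b~c\land
\forall n.\,red~b~n\oimp red~c~(app~m~n))\bigr).
$$
It satisfies (1): give $red~a~m$ the level $\omega+k$ if $a$ is ground with
$k$ symbols, and $\omega+\omega$ otherwise. The same levels work for a
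step-indexed clause $v~n~x\defeq nat\,n\land\forall m.\,(lt~m~n\oimp B)$, where
$lt$ is the Horn predicate for $<$, and $B$ is built in any way from
stratified predicates and atoms $v~m~t$. Ground stratification cannot use the
hypothesis $lt~m~n$ in this way.

\section{Properties of derivations}
\label{sec:drv}

\begin{lemma}\label{lm:raise}{\em Raising.}
Let $\forall x.B$ be over $\Sigma$, with $\{\vec c\}=supp(B)$ and
$h\notin\Sigma$. Let $\theta:\Sigma\to\Sigma'$, and let $t$ be a term over
$\Sigma'$. Then $\theta$ has an extension $\theta'$ to $\Sigma,h$ such that
$(B[h\,\vec c/x])\theta'=(B\theta)[t/x]$.
\end{lemma}
\begin{proof}
Take $\theta$ with names apart from $\vec c$, and map $h$ to
$\lambda\vec c.t$. No name in $\vec c$ occurs in $\theta'$, so applying
$\theta'$ needs no renaming. \qed
\end{proof}

\begin{lemma}\label{lm:calls}
We have $\calls(B\theta)\subseteq\calls(B)$. If $(A,\epsilon)\in\calls(B)$,
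then $(A\rho,\epsilon)\in\calls(B)$ for all $\rho$.
\end{lemma}
\begin{proof}
By induction on size. For the first claim, atoms and guarded formulas use
composition of substitutions. For $\forall$ and $\exists$, the formula
$(B\theta)[t/x]$ is an instance of $B[h\,\vec c/x]$ by Lemma~\ref{lm:raise}.
\qed
\end{proof}

A \emph{world} is a pair $w=(\Sigma;\Gamma)$. We write $B\in w$ for
$B\in\Gamma$, and $w+B$ for $(\Sigma;\Gamma,B)$. We write $w\cf C$ if
$\Seq{\Sigma;\Gamma}{C}$ has a cut-free derivation. An \emph{arrow}
$\theta:(\Sigma;\Gamma)\to(\Sigma';\Gamma')$ is a substitution
$\theta:\Sigma\to\Sigma'$ with $\Gamma\theta\subseteq\Gamma'$.

\begin{lemma}\label{lm:mono}{\em Substitution and weakening.}
If $w\cf C$ and $\theta:w\to w'$, then $w'\cf C\theta$, by a derivation that
needs no new invariants.
\end{lemma}
\begin{proof}
By induction on the derivation, applying the same last rule in $w'$. For
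$\forall\rR$ and $\exists\rL$, use Lemma~\ref{lm:raise} with $t=h'\,\vec d$,
where $h'$ is new and $\{\vec d\}=supp(B\theta)$. For the other quantifier
rules, take the names of $\theta$ apart from those of the rule instance, so
that $(B[t/x])\theta=(B\theta)[t\theta/x]$. For $K\rL$ and $\omega$, the new
premise indexed by $\rho$ follows from the old premise indexed by
$\theta\rho$, by the induction hypothesis for the identity substitution. The
first premises of $I\rL$ and $CI\rR$ are unchanged. For their second premises
and for unfolding, note that bodies and invariants have no names. The
propositional cases are immediate. \qed
\end{proof}

\begin{lemma}\label{lm:sim}{\em Simulation of cut.}
Suppose $w$ contains an inductive atom. If $w\cf B$ and $w+B\cf C$, then
$w\cf C$.
\end{lemma}
\begin{proof}
Replace the names in $B\oimp B$ by new variables, and let $E$ be the universal
closure of the result. It has a cut-free derivation in every world. Moreover
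$w+E\cf C$, by $\forall\rL$ and ${\oimp}\rL$. Apply $I\rL$ to the inductive
atom with the invariant $\lambda\vec x.E$. \qed
\end{proof}

\section{Covers and forcing}
\label{sec:force}

A \emph{sieve} on $w$ is a set $\X$ of arrows from $w$ such that $\theta\in\X$
implies $\theta\rho\in\X$ for all composable arrows $\rho$. For
$\theta:w\to w'$, the set $\theta^*\X=\{\rho\mid\theta\rho\in\X\}$ is a sieve
on $w'$.

\begin{definition}
A sieve $\X$ \emph{covers} $w$ if, for every $\theta:w\to w'$ and every
formula $C$ over $w'$, the following holds: if $w''\cf C\rho$ for all
$\rho:w'\to w''$ in $\theta^*\X$, then $w'\cf C$.
\end{definition}

\begin{lemma}\label{lm:cover}
Let $\X$ and $\Y$ be sieves on $w$, and suppose $\X$ covers $w$.
\begin{enumerate}
\item The sieve of all arrows from $w$ is a cover, and so is any sieve
containing $\X$.
\item Every $\theta^*\X$ is a cover.
\item If $\theta^*\Y$ is a cover for all $\theta\in\X$, then $\Y$ is a cover.
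\item If $\Y$ is a cover, then so is $\X\cap\Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (2) are immediate from the definition. For (3), let $\theta:w\to w'$
and suppose that $C\sigma$ is cut-free derivable at the target of each
$\sigma\in\theta^*\Y$. If $\rho:w'\to w''$ is in $\theta^*\X$, then
$(\theta\rho)^*\Y$ covers $w''$, so $w''\cf C\rho$. Since $\X$ is a cover,
$w'\cf C$. Part (4) follows from (2) and (3), because
$\theta^*(\X\cap\Y)=\theta^*\Y$ for $\theta\in\X$. \qed
\end{proof}

We consider sets $P$ of pairs $(w,e)$, where $e$ is a formula or a tuple of
terms over $w$, taken up to permutation. Such a set is \emph{stable} if
$(w,e)\in P$ and $\theta:w\to w'$ imply $(w',e\theta)\in P$. The
\emph{closure} of a stable set is
$$
\overline P=\{(w,e)\mid\hbox{the arrows $\theta:w\to w'$ with
$(w',e\theta)\in P$ cover $w$}\},
$$
and $P$ is \emph{closed} if it is stable and $\overline P=P$. By
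Lemma~\ref{lm:cover}, $\overline P$ is the least closed set containing $P$,
and intersections of closed sets are closed. Whether $(w,e)\in\overline P$
depends only on the pairs in $P$ whose second component is an instance of $e$.
The relation $\cf$ is closed, by Lemma~\ref{lm:mono} and the definition of
covers.

In the semantics we treat $\hat p$ as a further predicate symbol, and we write
$B^\circ$ for $B$ with its marks erased. An \emph{interpretation} $I$ assigns
to each predicate $p$ that is not a constraint symbol a closed set $I_p$ of
pairs $(w,\vec t)$. We write $I[P]$ for $I$ extended by the value $P$ for
$\hat p$.

\begin{definition}
\emph{Forcing}, written $w\Vdash_I B$ or $w\Vdash B$, is defined by recursion
on size. Below, $\theta:w\to w'$ ranges over arrows and $t$ over terms over
$w'$.
\begin{enumerate}
\item $w\Vdash p\,\vec t$ iff $(w,\vec t)\in I_p$.
\item $w\Vdash\top$ always, and $w\Vdash B\land C$ iff $w\Vdash B$ and
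$w\Vdash C$.
\item $w\Vdash\nabla x.B$ iff $w\Vdash B[a/x]$, where $a\notin supp(B)$.
\item $w\Vdash B\oimp C$ iff $w'\Vdash B\theta$ implies $w'\Vdash C\theta$,
for all $\theta$.
\item $w\Vdash\forall x.B$ iff $w'\Vdash(B\theta)[t/x]$ for all $\theta$ and
$t$.
\item $w\Vdash\bot$ iff the empty sieve covers $w$.
\item $w\Vdash K$ iff the $\theta$ with $K\theta$ valid cover $w$.
\item $w\Vdash B\lor C$ iff the $\theta$ with $w'\Vdash B\theta$ or
$w'\Vdash C\theta$ cover $w$.
\item $w\Vdash\exists x.B$ iff the $\theta$ with $w'\Vdash(B\theta)[t/x]$ for
some $t$ cover $w$.
\end{enumerate}
\end{definition}

The clauses respect permutations of names. The next lemma shows, by the same
recursion, that the sets of arrows in them are sieves.

\begin{lemma}\label{lm:closed}
The relation $\Vdash$ is closed.
\end{lemma}
\begin{proof}
By induction on size. Clauses 1--3 are immediate, and clauses 6--9 take the
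closure of a stable set. Clauses 4 and 5 are stable by composition of arrows.
Suppose a cover $\X$ of $w$ forces $(B\oimp C)\sigma$ at the target of each
$\sigma\in\X$, and let $\theta:w\to w'$ with $w'\Vdash B\theta$. The target of
each $\rho\in\theta^*\X$ forces $B\theta\rho$, hence $C\theta\rho$. So
$w'\Vdash C\theta$ by the induction hypothesis. For $\forall x.B$, given
$\theta$ and $t$, the target of each $\rho\in\theta^*\X$ forces
$(B\theta\rho)[t\rho/x]=((B\theta)[t/x])\rho$, and we conclude likewise. \qed
\end{proof}

Let $L_p$ be the closure of $\{(w,\vec t)\mid p\,\vec t\in w\}$, and let
$U_p=\{(w,\vec t)\mid w\cf p\,\vec t\}$. Then $L_p\subseteq U_p$ by the rule
$id$. A \emph{candidate} for $p$, or for $\hat p$, is a closed set between
$L_p$ and $U_p$. The candidates form a complete lattice, in which non-empty
meets are intersections and non-empty joins are closures of unions. An
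interpretation is \emph{admissible} if all its values are candidates.

Say that $w$ \emph{absorbs} $B$ if $w'+B\theta\cf C$ implies $w'\cf C$, for
all $\theta:w\to w'$ and all $C$. This holds in particular if $B\in w$.

\begin{lemma}\label{lm:between}
Let the interpretation be admissible.
\begin{enumerate}
\item[(a)] If $w$ absorbs $B^\circ$, then $w\Vdash B$.
\item[(b)] If $w\Vdash B$, then $w\cf B^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on size, and leave erasure of marks implicit.

(a) If $w$ absorbs $B$, then the sieve $\X$ of arrows $\theta:w\to w'$ with
$B\theta\in w'$ covers $w$, since every $\theta^*\X$ contains the inclusion
$w'\to w'+B\theta$. By Lemma~\ref{lm:closed} we may thus assume $B\in w$.
Defined atoms are forced by admissibility, and $\top$ is always forced. If $B$
is $B_1\land B_2$ or $\nabla x.B_1$, the left rule shows that $w$ absorbs the
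components. If $B$ is $\forall x.B_1$, the target of each $\theta$ absorbs
each $(B_1\theta)[t/x]$. If $B$ is $B_1\oimp B_2$ and $w'\Vdash B_1\theta$,
then $w'\cf B_1\theta$ by (b), so $w'$ absorbs $B_2\theta$ by
Lemma~\ref{lm:mono} and ${\oimp}\rL$.

In clauses 6--9 we must show that the stated sieve $\X$ is a cover. Given
$\theta:w\to w'$ and $C$, apply the left rule to $B\theta\in w'$, keeping the
principal formula. Each premise has the form $\Seq{w''}{C\rho}$ for an arrow
$\rho:w'\to w''$, and it suffices that $\rho\in\theta^*\X$. For $\bot$ there
is no premise. For a constraint this is the side condition of $K\rL$. For
$\lor$ and $\exists$, the world $w''$ forces its new hypothesis by induction.

(b) Defined atoms use admissibility, and $\top,\land,\nabla$ use their right
rules. If $w\Vdash B_1\oimp B_2$, then $w+B_1$ forces $B_1$ by (a), hence
forces $B_2$, and ${\oimp}\rR$ applies. For $\forall x.B_1$, use the inclusion
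of $w$ into $(\Sigma,h;\Gamma)$ and the term $h\,\vec c$. In clauses 6--9, the
induction hypothesis and a right rule give $w'\cf B\theta$ for each $\theta$
in the cover, so $w\cf B$. \qed
\end{proof}

For a closed set $P$, put
$$
\Phi_p(I,P)=\{(w,\vec t)\mid w\Vdash_{I[P]}F_p(\hat p,\vec t)\}.
$$
This set is closed, since
$F_p(\hat p,\vec t)\theta=F_p(\hat p,\vec t\theta)$. It is monotone in $P$,
since marked occurrences are positive. If $I$ is admissible and $P$ is a
candidate, then it is a candidate: it contains $L_p$ by $\defL$ and
Lemma~\ref{lm:between}(a), and it lies in $U_p$ by Lemma~\ref{lm:between}(b)
and $\defR$.

\begin{definition}
For admissible $I$, let $\Psi(I)_p$ be the greatest fixed point of
$\Phi_p(I,\cdot)$ among candidates if $p$ is co-inductive, and the least one
otherwise. (For plain $p$ the map is constant.) A \emph{model} of $\D$ is an
admissible $I$ with $\Psi(I)=I$.
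\end{definition}

\section{Existence of models}
\label{sec:model}

For a Horn predicate $g$, the value $\Psi(I)_g$ depends only on the values of
earlier Horn predicates. The equations $I_g=\Psi(I)_g$ therefore determine all
the $I_g$ by recursion. In this section interpretations are admissible and
have these values on Horn predicates, so they all force the same guards. We
view such an interpretation as a set of pairs $(w,A)$ with $A$ proper, and we
view $L$ and $U$ in the same way.

\begin{lemma}\label{lm:guard}
If $w$ forces a guard $G$, then $w$ is covered by the arrows $\theta:w\to w'$
such that $G\theta$ is true or $w'$ contains a Horn atom.
\end{lemma}
\begin{proof}
Let $H$ be the closure of the stable set of pairs $(w,G)$ such that $G$ is
true or $w$ contains a Horn atom. For each $w$, the set
$\{G\mid(w,G)\in H\}$ is closed under the clauses defining truth, applied to
guards over $w$. For conjunction this is Lemma~\ref{lm:cover}(4), and for the
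other clauses the cover for the premise serves for the conclusion. Since $H$
is closed, induction on size gives the following: if $w\Vdash G$ implies
$(w,G^\circ)\in H$ for all atoms of certain Horn predicates, then it does so
for all guards that use only those predicates.

It remains to treat Horn atoms, by induction along the well-order. The set
$P=\{(w,\vec t)\in U_g\mid(w,g\,\vec t)\in H\}$ is a candidate, because a
world containing $g\,\vec t$ contains a Horn atom. The first paragraph,
applied to $I[P]$, gives $\Phi_g(I,P)\subseteq P$. Hence $I_g\subseteq P$.
\qed
\end{proof}

Let $I(A)=\{w\mid(w,A)\in I\}$. For a set $D$ of signed atoms, write
$I\le_D J$ if $I(A)\subseteq J(A)$ whenever $(A,+)\in D$, and
$J(A)\subseteq I(A)$ whenever $(A,-)\in D$. This is equivalent to
$J\le_{-D}I$. We use the same notation for two candidates for one predicate.

\begin{lemma}\label{lm:compare}
Let $I\le_D J$, and let $P\le_D Q$ be candidates for a predicate $p$ that is
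not Horn. Suppose that only $p$ is marked in $B$, and that
$\calls(B^\circ)\subseteq D$. Then $w\Vdash_{I[P]}B$ implies
$w\Vdash_{J[Q]}B$.
\end{lemma}
\begin{proof}
By induction on size, for all the other data at once. Guards and proper atoms
are immediate. Suppose $B$ is $G\land C$ or $G\oimp C$ with $G$ a guard. It
suffices to show that if $w'\Vdash G\theta$ and $w'\Vdash_{I[P]}C\theta$, then
$w'\Vdash_{J[Q]}C\theta$. Let $\rho:w'\to w''$ be in the cover given by
Lemma~\ref{lm:guard} for $G\theta$. Then $w''\Vdash_{I[P]}C\theta\rho$, and
there are two cases.
\begin{itemize}
\item If $G\theta\rho$ is true, then $\calls(C^\circ\theta\rho)\subseteq D$.
So $w''\Vdash_{J[Q]}C\theta\rho$ by the induction hypothesis.
\item Otherwise $w''$ contains a Horn atom. By Lemma~\ref{lm:between}(b),
$w''\cf C^\circ\theta\rho$. By Lemmas~\ref{lm:mono} and~\ref{lm:sim}, $w''$
absorbs this formula. So $w''\Vdash_{J[Q]}C\theta\rho$ by
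Lemma~\ref{lm:between}(a).
\end{itemize}
Lemma~\ref{lm:closed} now gives $w'\Vdash_{J[Q]}C\theta$.

In the remaining cases, Lemma~\ref{lm:calls} lets us apply the induction
hypothesis to every formula in the forcing clause for $B$. For the antecedent
of an implication we use $-D$ and exchange the two interpretations. \qed
\end{proof}

Call $D$ \emph{hereditary} if $(A',\epsilon\delta)\in D$ whenever
$(A,\epsilon)\in D$ and there is an edge of sign $\delta$ from $A$ to $A'$.

\begin{lemma}\label{lm:psi}
If $D$ is hereditary and $I\le_D J$, then $\Psi(I)\le_D\Psi(J)$.
\end{lemma}
\begin{proof}
If $(p\,\vec t,+)\in D$ then $\calls(F_p(p,\vec t))\subseteq D$, and if
$(p\,\vec t,-)\in D$ then $\calls(F_p(p,\vec t))\subseteq-D$. By
Lemma~\ref{lm:compare}, $P\le_D Q$ thus implies
$\Phi_p(I,P)\le_D\Phi_p(J,Q)$. The relation $\le_D$ is preserved by meets of
candidates. It is preserved by joins too, since $D$ is closed under instances
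and the closure at an atom depends only on its instances. Hence $\le_D$
relates corresponding stages of the transfinite iterations of
$\Phi_p(I,\cdot)$ and $\Phi_p(J,\cdot)$, whether they start at $L_p$ or at
$U_p$. These iterations reach $\Psi(I)_p$ and $\Psi(J)_p$. \qed
\end{proof}

We write $I|_E$ for the set of pairs in $I$ whose atom lies in $E$.

\begin{lemma}\label{lm:extend}
Let $E$ be a set of proper atoms closed under instances, and let $M$ be a set
of pairs with atoms in $E$. Then $M=I|_E$ for some interpretation $I$ iff $M$
is stable, $\overline M|_E=M$, and $L|_E\subseteq M\subseteq U|_E$. In that
case there is a greatest such $I$. Moreover, restrictions of interpretations
to sets closed under instances have a common extension whenever they agree on
overlaps.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Given them, let $I$ consist of the
$(w,A)\in U$ such that $(w',A\theta)\in M$ for every $\theta:w\to w'$ with
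$A\theta\in E$. This set is stable. It contains $L$ and every interpretation
extending $M$, since these are stable, and $I|_E=M$ since $M$ is stable. Let
$(w,A)\in\overline I$. Then $(w,A)\in U$. If $A\theta\in E$, then
$(w',A\theta)\in\overline I|_E=\overline M|_E=M$. So $I$ is closed. The last
claim holds because the three conditions at an atom involve only its
instances. \qed
\end{proof}

\begin{lemma}\label{lm:exists}
Every order-consistent definition has a model.
\end{lemma}
\begin{proof}
A \emph{partial model} is a pair $(E,M)$, where $E$ is a set of proper atoms
closed under outgoing edges and $M=I|_E=\Psi(I)|_E$ for some $I$. By
Lemma~\ref{lm:psi} with $D=E\times\{+,-\}$, we then have $\Psi(J)|_E=M$ for
every $J$ extending $M$. With Lemma~\ref{lm:extend}, this shows that the union
of a chain of partial models, ordered by extension, is a partial model. By
Zorn's lemma there is a maximal one, $(E,M)$.

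Suppose $E$ omits some proper atom. By order-consistency there is an
$A_0\notin E$ from which no atom outside $E$ is reachable with both signs. Let
$E^\epsilon$ consist of $E$ and the atoms reachable from $A_0$ by a path of
sign $\epsilon$, the empty path being positive. Then $E^+\cap E^-=E$, both
sets are closed under instances, and
$D=(E^+\times\{+\})\cup(E^-\times\{-\})$ is hereditary.

Let $\mathcal M^\epsilon$ be the set of restrictions to $E^\epsilon$ of the
interpretations extending $M$. It is closed under non-empty intersections and
has a greatest element by Lemma~\ref{lm:extend}, so it is a complete lattice.
Order $\mathcal M^+\times\mathcal M^-$ by inclusion in the first component and
reverse inclusion in the second. By Lemma~\ref{lm:extend}, each element of
this complete lattice has the form $(I|_{E^+},I|_{E^-})$, and the order is
exactly $\le_D$. By Lemma~\ref{lm:psi}, the map
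$$
(I|_{E^+},I|_{E^-})\mapsto(\Psi(I)|_{E^+},\Psi(I)|_{E^-})
$$
is well defined and monotone. Its values lie in the lattice because
$\Psi(I)|_E=M$. By the Knaster--Tarski theorem it has a fixed point. This
gives a partial model on $E^+\cup E^-$ that properly extends $(E,M)$, a
contradiction. \qed
\end{proof}

\section{Cut elimination}
\label{sec:cut}

\begin{lemma}\label{lm:sound}
Let $I$ be a model, and let $\Seq{\Sigma;\Gamma}{C}$ be derivable, possibly
with cut. Let $\theta$ be a substitution from $\Sigma$ to the signature of a
world $w$. If $w$ forces every formula of $\Gamma\theta$, then
$w\Vdash C\theta$. In particular, $(\Sigma;\Gamma)\cf C$.
\end{lemma}
\begin{proof}
The last claim follows from the first by Lemma~\ref{lm:between}, taking
$w=(\Sigma;\Gamma)$ and the identity substitution. We prove the first by
induction on the derivation.

\smallskip\noindent\emph{Identity, cut and logical rules.}
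For $cut$, the first premise gives $w\Vdash B\theta$, and then the second
gives $w\Vdash C\theta$. The rules $id$, $\top\rR$, $\land\rL$, $\land\rR$,
$\lor\rR$, ${\oimp}\rL$, $\forall\rL$, $\exists\rR$, $\nabla\rL$, $\nabla\rR$
and $K\rR$ follow directly from the forcing clauses, with the names of
$\theta$ taken apart from those of the rule instance. For ${\oimp}\rR$, given
$\rho:w\to w'$ with $w'\Vdash B\theta\rho$, use the induction hypothesis for
$\theta\rho$ and stability. For $\forall\rR$, given $\rho$ and $t$, use it for
the extension of $\theta\rho$ provided by Lemma~\ref{lm:raise}.

For $\bot\rL$, $\lor\rL$, $\exists\rL$ and $K\rL$, the forced principal
formula supplies a cover of $w$. By Lemma~\ref{lm:closed} it suffices to show
$w'\Vdash C\theta\rho$ for each $\rho:w\to w'$ in it. For $\bot\rL$ there is
no such $\rho$. For $\lor\rL$, apply the induction hypothesis with
$\theta\rho$ to the appropriate premise. For $\exists\rL$, first extend
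$\theta\rho$ to the witness by Lemma~\ref{lm:raise}. For $K\rL$, apply it with
the identity substitution to the premise indexed by $\theta\rho$. The rule
$\omega$ is treated like $K\rL$, since in its presence the arrows with ground
values form a cover.

\smallskip\noindent\emph{Unfolding.}
Since $I_p=\Phi_p(I,I_p)$, the formulas $p\,\vec t$ and $F_p(p,\vec t)$ are
forced at the same worlds.

\smallskip\noindent\emph{Induction.}
For an invariant $S$, the set
$\sem S=\{(w,\vec t)\mid w\Vdash S\,\vec t\}$ is closed. By induction on the
body, $\Phi_p(I,\sem S)=\{(w,\vec t)\mid w\Vdash F_p(S,\vec t)\}$. The
induction hypothesis for the first premise of $I\rL$ gives
$\Phi_p(I,\sem S)\subseteq\sem S$, and also a cut-free derivation of that
premise. By $I\rL$, a world containing $p\,\vec t$ therefore absorbs
$S\,\vec t$, so $L_p\subseteq\sem S$. Thus $P=\sem S\cap U_p$ is a candidate
with $\Phi_p(I,P)\subseteq P$. Hence $I_p\subseteq\sem S$, and the induction
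hypothesis for the second premise applies.

\smallskip\noindent\emph{Co-induction.}
The first premise of $CI\rR$ gives $\sem S\subseteq\Phi_p(I,\sem S)$ and has a
cut-free derivation. By Lemma~\ref{lm:between}(b) and $CI\rR$, we get
$\sem S\subseteq U_p$. So $P=\overline{\sem S\cup L_p}$ is a candidate. The
candidate $\Phi_p(I,P)$ contains $\sem S$ and $L_p$, hence contains $P$.
Therefore $\sem S\subseteq P\subseteq I_p$, and the second premise gives the
conclusion. \qed
\end{proof}

\begin{theorem}\label{thm:main}
If $\D$ is order-consistent, then every sequent derivable in $LG(\D)$ has a
cut-free derivation. If $\D$ is order-consistent with no Horn predicates
singled out, then the cut-free derivation needs, for each predicate, only
invariants used for it in the given derivation.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lm:exists} and~\ref{lm:sound}. For
the second, restrict $I\rL$ and $CI\rR$ throughout to the pairs $(p,S)$ of the
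given derivation. Only Lemma~\ref{lm:sim} introduces another invariant, and it
is used only at worlds containing a Horn atom. \qed
\end{proof}

With Horn predicates, new invariants can be unavoidable; see
Proposition~\ref{prop:struct}.

\begin{corollary}\label{cor:cons}
If $\D$ is order-consistent, then $LG(\D)$ is consistent. For the empty
signature and context, it has the disjunction and existence properties.
\end{corollary}
\begin{proof}
A cut-free derivation of such a sequent of least height ends with a right
rule. It cannot end with $\omega$, which would have its conclusion among its
premises. \qed
\end{proof}

The next corollary shows that no weaker condition on finite predicate graphs
suffices. Its analogue for logic programs is in~\cite{py97}.

\begin{corollary}\label{cor:graph}
Fix a finite signed graph. Cut is admissible for all definitions with this
predicate graph if and only if the graph has no odd cycle.
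\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:suff} and Theorem~\ref{thm:main}. Given
a simple odd cycle $p_0,p_1,\ldots,p_0$, use plain nullary predicates. Let
$p_i$ have the body $p_{i+1}$ or $\neg p_{i+1}$, according to the sign of the
edge, and let all other predicates have the body $\bot$. Realize the remaining
edges by adding disjuncts $\bot\land p'$ or $\bot\land\neg p'$. Then $p_0$ is
provably equivalent to $\neg p_0$. So $\bot$ is derivable, but it has no
cut-free derivation. \qed
\end{proof}

\section{Comparison with ground stratification}
\label{sec:ground}

In this section every type is assumed to have a ground term. A definition is
\emph{clausal} if each body is presented as a finite disjunction
$\bigvee_i\exists\vec y_i.(K_i\land B_i)$, with $K_i$ a conjunction of
constraints. A patterned clause $p\,\vec t\defeq B$ stands for the disjunct
with $K_i=(\vec x=\vec t)$. Clauses with $\nabla$ in the head use nominal
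abstraction instead~\cite{gmn11}.

An assignment $\lvl$ of ordinals to ground defined atoms, invariant under
permutations, extends to ground formulas. Constraints, $\top$ and $\bot$ have
level $0$. For $\land$ and $\lor$ take the maximum, and for $\forall$ and
$\exists$ the supremum over ground terms. Put
$\lvl(\nabla x.B)=\lvl(B[a/x])$ with $a$ fresh, and
$\lvl(B\oimp C)=\max(\lvl(B)+1,\lvl(C))$. Following~\cite{tiu12,g26}, a
clausal definition is \emph{ground stratified} if, for some assignment,
$\lvl(B_i)\le\lvl(p\,\vec x)$ under all ground values of $\vec x,\vec y_i$
that make $K_i$ true. Here $p$ may be (co-)inductive, but as always only
positive occurrences are marked.

\begin{theorem}\label{thm:guarded}
Let $\D$ be ground stratified. For each $p$, let $G_p$ be a guard over
$\vec x$, without names and using only new Horn predicates, such that
$G_p[\vec t/\vec x]$ is true only for ground $\vec t$. Let $\D'$ result from
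replacing each $F_p$ by $G_p\land F_p$. Then $\D'$ is order-consistent, so cut
is admissible in $LG(\D')$.
\end{theorem}
\begin{proof}
We regard all atoms defined in $\D$ as proper. Write $\le^+$ for $\le$ and
$\le^-$ for $<$. If $(A,\epsilon)\in\calls(B)$ and $A$ is ground, then
$\lvl(A)\le^\epsilon\lvl(B')$ for some ground instance $B'$ of $B$. This
follows by induction on size, extending a grounding substitution for a
component arbitrarily to the remaining variables.

Consider an edge of sign $\epsilon$ from $p\,\vec t$ to $A$ that comes from
the body. Because of the guard, $(A,\epsilon)\in\calls(F_p(p,\vec t\theta))$
with $\vec t\theta$ ground. So $(A,\epsilon)\in\calls(B_i)$ under values of
$\vec x,\vec y_i$ that make $K_i$ true, the value of $\vec x$ being
$\vec t\theta$. By Lemma~\ref{lm:calls}, the first paragraph and ground
stratification, $\lvl(A')\le^\epsilon\lvl(p\,\vec t\theta)$ for every ground
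instance $A'$ of $A$. Label the edge with the ground atom $p\,\vec t\theta$.

On any path, the next label is a ground instance of $A$, since unlabelled
edges only pass to instances. So the levels of the labels never increase, and
they decrease after each negative edge. Proposition~\ref{prop:suff}(1)
applies. \qed
\end{proof}

\begin{corollary}\label{cor:ground}
If $\D$ is ground stratified, then $LG(\D)$, with $\nabla$, nominal
abstraction, induction and co-induction, is consistent.
\end{corollary}
\begin{proof}
Add constraints $gr\,t$, valid iff $t$ is ground. Form $\D'$ with
$G_p=\bigwedge_j gr\,x_j$, and add the rule $\omega$. Then every instance of
$G_p$ is derivable in every world. Using cut, the rules $\defL$, $\defR$,
$I\rL$ and $CI\rR$ for $\D$ are thus derivable from those for $\D'$. Apply
Theorem~\ref{thm:guarded} and Corollary~\ref{cor:cons}. \qed
\end{proof}

We now show that the guards in Theorem~\ref{thm:guarded} cannot be dropped. We
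work without $\omega$, over one base type with no names and with first-order
constants including $z$ and $s$. Let $nat'$ be a second inductive predicate
defined like $nat$, and let $q$ have the single plain clause
$$q\,(s\,x)\defeq q\,x.$$

\begin{lemma}\label{lm:nocf}
Whatever the other clauses are, $\Seq{x;q\,x}{\bot}$ has no cut-free
derivation. Every cut-free derivation of $\Seq{x;q\,x,nat'\,x}{\bot}$ applies
$I\rL$ to $nat'$.
\end{lemma}
\begin{proof}
Take the disjoint union of $\mathbb N$ and $\mathbb Z$. Interpret $z$ as the
zero of $\mathbb N$, $s$ as successor, $q$ as $\mathbb Z$, and $nat'$ as
everything. Both clauses hold as equivalences. Call $\Seq{\Gamma}{\bot}$
\emph{refuted} if $\Gamma$ is built from $q,nat',=,z,s$ and first-order
variables with $\land,\lor,\exists$, and holds in this structure under some
valuation.

Apart from $cut$ and $I\rL$ on $nat'$, the only rules with a refuted
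conclusion are $\land\rL$, $\lor\rL$, $\exists\rL$, $\defL$ and $K\rL$. Each
of them has a refuted premise. For $K\rL$, note that $s$ is injective, has no
cycles and omits $z$. So an equation satisfied by a valuation has a most
general unifier through which the valuation factors. Since derivations are
well-founded, a cut-free derivation of a refuted sequent must reach $I\rL$ on
$nat'$. Both given sequents are refuted, and in the first case $nat'$ never
appears. \qed
\end{proof}

\begin{proposition}\label{prop:struct}
Let $E\,x$ abbreviate $\exists n.\,nat\,n\land V\,x\,n$, and define $V$ by the
structural recursion
$$
V\,(s\,x)\,z\defeq\neg E\,x,\qquad V\,(s\,x)\,(s\,n)\defeq V\,x\,n.
$$
Together with $q$ and $nat$, this definition is ground stratified, and cut is
not admissible for it. If the body of $V\,x\,n$ is guarded by $nat'\,x$, then
cut is admissible, but eliminating it can require new invariants.
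\end{proposition}
\begin{proof}
Let the level of $V\,x\,n$ be the number of symbols in $x$, and let all other
levels be $0$. Both $E\,x$ and $\neg E\,x$ imply $E\,(s\,x)$. So
$\neg\neg E\,(s\,x)$ is derivable, and hence so is $\neg V\,(s\,(s\,x))\,z$.

We derive $nat\,n\oimp\forall x.\,(q\,x\oimp\neg V\,x\,n)$ by induction on
$nat$. In the base case, unfolding $q\,x$ twice gives $x=s\,(s\,x')$. In the
step, $q\,x$ and $V\,x\,(s\,n)$ unfold to $q\,x'$ and $V\,x'\,n$, where
$x=s\,x'$. Thus $q\,x$ implies $\neg E\,x$. It also implies that $x$ is a
successor, whence $\neg\neg E\,x$. So $\Seq{x;q\,x}{\bot}$ is derivable with
cut, and by Lemma~\ref{lm:nocf} it is not derivable without.

The guarded definition is order-consistent, by the levels used for $red$. The
argument above, with $q\,x\land nat'\,x$ in place of $q\,x$, derives
$\Seq{x;q\,x,nat'\,x}{\bot}$ while only unfolding $nat'$. By
Lemma~\ref{lm:nocf}, a cut-free derivation needs an invariant for $nat'$. \qed
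\end{proof}

Induction is not the cause of the failure. To do without it, we define a
relation that can evaluate formulas about a shifted copy of itself, in such a
way that the copy inherits the defining equivalences.

\begin{theorem}\label{thm:fail}
There is a finite ground stratified set of plain clauses over first-order
terms for which $\Seq{x;q\,x}{\bot}$ is derivable, without $\nabla$, induction
or co-induction, but has no cut-free derivation.
\end{theorem}
\begin{proof}
Besides $q$ we use predicates $R$ and $T$. The clauses for $T$ are
\begin{align*}
T\,c\,y\,(up\,(s\,e)\,(s\,k)\,r)&\defeq T\,c\,(s\,y)\,(up\,e\,k\,r),\tag{T1}\\
T\,c\,y\,(up\,(s\,e)\,z\,r)&\defeq T\,c\,(s\,y)\,r,\tag{T2}\\
T\,c\,y\,(ev\,k\,(at\,y'\,r))&\defeq T\,c\,y'\,(up\,c\,y\,r),\tag{T3}\\
T\,c\,y\,(ev\,(s\,k)\,(nor\,d))&\defeq
  \forall d'.\,R\,d\,d'\oimp\neg T\,c\,y\,(ev\,k\,d').\tag{T4}
\end{align*}

\noindent\emph{The clauses for $R$.}
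Let $X$ be a binary relation symbol. Let $Ax(X,c)$ be the conjunction of
(T1)--(T4), read as equivalences, with $X$ in place of $T\,c$ and with all
variables but $c$ universally quantified. The variable $c$ remains only on the
right of (T3). With a new unary constant $f$, put
\begin{gather*}
X^+(y,r)=X(s\,y,r),\qquad X_n(y,r)=X(n,ev\,z\,(at\,y\,r)),\\
Good(X)=\exists c.\,q\,c\land Ax(X,c),\qquad
Y(X,u)=Good(X)\land X(z,ev\,u\,(nor\,(f\,u))).
\end{gather*}
Call a formula \emph{normal} if it is an atom $X(t,t')$ or has the compound
form $\bigwedge_{i<m}\forall\vec x_i.(\alpha_i\oimp\neg\phi_i)$, where
$m\ge0$, each $\phi_i$ is normal, and each $\alpha_i$ is $\top$ or an atom of
$q$ or $R$. Up to classical equivalence, normal formulas include $\top$ and
each $\neg\alpha$, and they are closed under $\neg$, $\land$ and $\forall$. So
we can fix a compound normal formula $\psi(X,u)$, with the one free variable
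$u$, that is classically equivalent to $\neg\exists n.\,Y(X_n,u)$.

For each compound normal subformula $\phi$ of $\psi$, with free variables
$\vec v$, take a constant $f_\phi$. Let $f_\psi=f$, and let the others be new
and distinct. Define the codes $\code{X(t,t')}=at\,t\,t'$ and
$\code\phi=nor\,(f_\phi\,\vec v)$. For each such $\phi$, give $R$ the clause
$$
R\,(f_\phi\,\vec v)\,d\defeq
\bigvee_{i<m}\exists\vec x_i.\,(\alpha_i\land d=\code{\phi_i}).
$$

\noindent\emph{Ground stratification.}
The atoms of $q$ and $R$ get level $0$, as their bodies contain no implication
and do not mention $T$. Consider the steps from a ground $T$-atom to the
ground $T$-atoms of its body, and suppose there is an infinite sequence of
them. The first argument $c$ never changes. Steps (T1) and (T2) shrink the
third argument. A step (T4) shrinks $k$ and can be followed only by (T3) or
(T4). So (T3) occurs infinitely often.

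Let $|t|$ be the number of leading symbols $s$ in $t$. A step (T3) from second
argument $y$ must be followed by $n$ steps (T1) and one step (T2), where
$y=s^n z$ and $n<|c|$. The second argument then has more than $n$ leading
symbols $s$, and only (T3) can lower this number. So $n$ increases strictly
from each (T3) step to the next while staying below $|c|$, which is
impossible. The steps are therefore well-founded, and the levels
$\lvl(A)=1+\mathrm{rank}(A)$ for $T$-atoms make the definition ground
stratified.

\smallskip\noindent\emph{A classical contradiction.}
Let $\Theta$ consist of the clauses for $T$ and $R$, read as universally
closed equivalences, the equality axioms, and
$\forall x.\,(q\,x\oimp\exists y.\,x=s\,y\land q\,y)$. Suppose a classical
model of $\Theta$ has an element $c_0$ satisfying $q$. Let $X$ range over the
binary relations on this model. The relation $T\,c_0$ is good, and we show
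that no relation is.

If $X$ is good, then $Ax(X,s\,c)$ holds for some $c$ satisfying $q$. By (T3)
and (T1),
$$
X(s\,y,ev\,k\,(at\,y'\,r))\iff X(y',up\,(s\,c)\,(s\,y)\,r)
\iff X(s\,y',up\,c\,y\,r).
$$
This is (T3) for $X^+$ and $c$. The other three equivalences for $X^+$ are
instances of those for $X$. So $X^+$ is good. Similarly, (T3) and (T2) give
\begin{equation}\label{eq:atom}
X(z,ev\,k\,(at\,y\,r))\iff X^+(y,r),
\end{equation}
so that $X_z=X^+$. Also $(X^+)_n=X_{s\,n}$ by definition.

Let $\phi$ be a normal subformula of $\psi$ with at most $j$ nested compound
forms. For good $X$ and any valuation,
$$
X(z,ev\,(s^jz)\,\code\phi)\iff\phi(X^+).
$$
For atoms this is~(\ref{eq:atom}). For compound $\phi$, by (T4) and the clause
for $R$, the left side is equivalent to
$\bigwedge_i\forall\vec x_i.(\alpha_i\oimp
\neg X(z,ev\,(s^{j-1}z)\,\code{\phi_i}))$, and the claim follows by induction.
Now fix $u=s^jz$ with $j$ large enough for $\psi$, and write $Y(X)$ for
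$Y(X,u)$. Since $\code\psi=nor\,(f\,u)$, we obtain for every good $X$
\begin{equation}\label{eq:yablo}
Y(X)\iff\neg\exists n.\,Y(X_{s\,n}).
\end{equation}

Suppose $Y(X)$ holds. Then $X$ is good, and no $X_{s\,n}$ satisfies $Y$. In
particular the good relation $X^{++}=(X^+)_z=X_{s\,z}$ does not.
By~(\ref{eq:yablo}) for $X^{++}$, some
$(X^{++})_{s\,n}=X_{s\,(s\,(s\,n))}$ satisfies $Y$, a contradiction. So no
relation satisfies $Y$. But then, by~(\ref{eq:yablo}), every good relation
does. Hence no relation is good.

\smallskip\noindent\emph{The derivation.}
By the completeness theorem, $\Theta\cup\{q\,x\}$ is classically inconsistent.
By Kuroda's theorem~\cite{kuroda51}, a classically inconsistent set becomes
intuitionistically inconsistent when $\neg\neg$ is inserted after every
universal quantifier. Each member of $\Theta$ intuitionistically implies its
translation. Indeed, the only universal quantifier outside an initial prefix
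is the one in (T4), and its scope $R\,d\,d'\oimp\neg T\,c\,y\,(ev\,k\,d')$ is
equivalent to its double negation.

Finally, every member of $\Theta$ is derivable by unfolding and the equality
rules. For the equivalences this uses that distinct clauses have non-unifiable
heads and that all variables of a clause occur in its head. So
$\Seq{x;q\,x}{\bot}$ is derivable with cut. By Lemma~\ref{lm:nocf} it has no
cut-free derivation. \qed
\end{proof}

Only first-order unification occurs in this derivation, so it is finite when
$K\rL$ is restricted to most general unifiers. The clauses meet the
requirements of LD, where equality is defined by $eq\,x\,x\defeq\top$. The
proof of Lemma~\ref{lm:nocf} also applies to the left rule of LD, which
unfolds and unifies in one step. Theorem~\ref{thm:fail} therefore refutes full
cut elimination for the logics of~\cite{tiu12,gn25,g26}.

\begin{thebibliography}{99}

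\bibitem{bn12}
D.~Baelde and G.~Nadathur.
Combining deduction modulo and logics of fixed-point definitions.
In {\em LICS}, 2012. arXiv:1204.6236.

\bibitem{bbk09}
C.~Benzm\"uller, C.~E. Brown, and M.~Kohlhase.
Cut-simulation and impredicativity.
{\em Logical Methods in Computer Science}, 5(1), 2009.

\bibitem{djs22}
A.~De, F.~Jafarrahmani, and A.~Saurin.
Phase semantics for linear logic with least and greatest fixed points.
In {\em FSTTCS}, 2022.

\bibitem{fages94}
F.~Fages.
Consistency of Clark's completion and existence of stable models.
{\em Methods of Logic in Computer Science}, 1:51--60, 1994.

\bibitem{gacek09}
A.~Gacek.
{\em A Framework for Specifying, Prototyping, and Reasoning about
Computational Systems}.
PhD thesis, University of Minnesota, 2009. arXiv:0910.0747.

\bibitem{gmn11}
A.~Gacek, D.~Miller, and G.~Nadathur.
Nominal abstraction.
{\em Information and Computation}, 209(1):48--73, 2011.

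\bibitem{g26}
N.~Guermond.
Towards weak stratification for logics of definitions.
arXiv:2602.03072, 2026.

\bibitem{gn25}
N.~Guermond and G.~Nadathur.
Ground stratification for a logic of definitions with induction.
In {\em LFMTP}, 2025. arXiv:2510.12297.

\bibitem{gn26}
N.~Guermond and G.~Nadathur.
Article~18 in {\em FSCD}, 2026, on ground stratified inductive definitions.
doi:10.4230/LIPIcs.FSCD.2026.18.

\bibitem{kuroda51}
S.~Kuroda.
Intuitionistische Untersuchungen der formalistischen Logik.
{\em Nagoya Mathematical Journal}, 2:35--47, 1951.

\bibitem{mm92}
S.~Mac~Lane and I.~Moerdijk.
{\em Sheaves in Geometry and Logic}. Springer, 1992.

\bibitem{okada02}
M.~Okada.
A uniform semantic proof for cut-elimination and completeness of various first
and higher order logics.
{\em Theoretical Computer Science}, 281:471--498, 2002.

\bibitem{py97}
C.~H. Papadimitriou and M.~Yannakakis.
Tie-breaking semantics and structural totality.
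{\em Journal of Computer and System Sciences}, 54(1):48--60, 1997.

\bibitem{pudlak85}
P.~Pudl\'ak.
Cuts, consistency statements and interpretations.
{\em Journal of Symbolic Logic}, 50(2):423--441, 1985.

\bibitem{sato90}
T.~Sato.
Completed logic programs and their consistency.
{\em Journal of Logic Programming}, 9(1):33--44, 1990.

\bibitem{sgs26}
J.~Suzuki, C.~Grellois, and K.~Sano.
Phase semantic cut-elimination for intuitionistic linear logic with least and
greatest fixed points. arXiv:2607.20187, 2026.

\bibitem{tiu08}
A.~Tiu.
Cut elimination for a logic with generic judgments and induction.
arXiv:0801.3065, 2008.

\bibitem{tiu12}
A.~Tiu.
Stratification in logics of definitions. In {\em IJCAR}, 2012.

\bibitem{tm12}
A.~Tiu and A.~Momigliano.
Cut elimination for a logic with induction and co-induction.
{\em Journal of Applied Logic}, 10(4):330--367, 2012.

\bibitem{vd26}
R.~Van den Eede and M.~Denecker.
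A sequent calculus for non-monotone inductive definitions.
arXiv:2604.19382, 2026.

\bibitem{visser89}
A.~Visser.
Semantics and the liar paradox.
In {\em Handbook of Philosophical Logic}, volume~IV. Reidel, 1989.

\bibitem{yablo93}
S.~Yablo.
Paradox without self-reference. {\em Analysis}, 53(4):251--252, 1993.

\end{thebibliography}
\end{document}
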